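\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\title[The states of a half-crystal]{A short proof of the Korotyaev--Schmidt
theorem on the states of a half-crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Korotyaev and Schmidt described the eigenvalues and resonances of a half-line
Schr\"odinger operator whose potential is periodic outside a bounded interval.
We derive their theorem from the Wronskian of the Dirichlet solution with its own
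translate by one period. The proof gives the counting asymptotics for resonances,
the parity and interlacing of the states in a gap, and the uniqueness and position
of the state in a high gap. The explicit threshold for uniqueness improves from
exponential to linear in the norms of the potentials. We also show that one parity
formula in the original statement is false in general unless the semi-infinite gap
is left out.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $H$ and $H_0$ be the operators in $L^2(\R_+)$ defined by
$$
Hy=-y''+(p+q)y,\qquad H_0y=-y''+py,\qquad y(0)=0,
$$
where
\begin{equation}\label{hyp}
p\in L^1_{real}(\R/\Z),\qquad q\in L^1_{real}(\R_+),\qquad
\sup\operatorname{supp}q=t\in(0,\infty).
\end{equation}
Their common essential spectrum is the union of the bands $[E_{n-1}^+,E_n^-]$,
$n\ge1$. We normalise $E_0^+=0$ and denote the gaps by $\ga_0=(-\infty,0)$ and
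$\ga_n=(E_n^-,E_n^+)$. A gap is \emph{open} if it is non-empty and \emph{closed}
otherwise.

Let $\vartheta(x,\la)$ and $\vp(x,\la)$ solve the periodic equation
\begin{equation}\label{per}
-y''+py=\la y
\end{equation}
with $\vartheta=\vp'=1$ and $\vartheta'=\vp=0$ at $x=0$. Put
$\Delta(\la)=\frac12(\vartheta(1,\la)+\vp'(1,\la))$, and let
$\mu_1^2<\mu_2^2<\dots$, $\mu_n>0$, be the zeros of $\vp(1,\cdot)$. The Floquet
multiplier $\rho=\Delta\pm\sqrt{\Delta^2-1}$ is single-valued on a two-sheeted
Riemann surface $\La$. The physical sheet $\La_1$, where $|\rho|<1$, and the
non-physical sheet $\La_2$, where $|\rho|>1$, are copies of the plane cut along
the bands. We write $\ga_n^{(j)}$ for the copy of $\ga_n$ on $\La_j$, and
$\ga_n^c$ for the closure of $\ga_n^{(1)}\cup\ga_n^{(2)}$ in $\La$.

For $h\in C_0^\infty(\R_+)$ the function $f_h(\la)=((H-\la)^{-1}h,h)$ continues
meromorphically from $\La_1$ to $\La$; see \eqref{res} below.

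\medskip\noindent
{\bf Definition.} A \emph{state} of $H$ is a point of $\La$ at which some $f_h$
has a pole. Its \emph{multiplicity} is the largest order of such a pole in a local
coordinate. The states on $\La_1$ are the eigenvalues of $H$. Those on $\La_2$ are
called \emph{resonances}, those on $\ga_n^{(2)}$ also \emph{antibound states}, and
those at branch points \emph{virtual states}.

\medskip
States and zeros are always counted with multiplicity. Let $\#(H,r,X)$ be the
number of states in $X\subset\La$ with $|\la|^{1/2}\le r$. We set
$\|f\|_s=\int_0^s|f|$, $K=\|p\|_1+\|p+q\|_t$ and
$$
\widehat q_0=\int_0^tq\,dx,\qquad
\widehat q_{cn}=\int_0^tq(x)\cos2\pi nx\,dx,\qquad
\widehat p_{sn}=\int_0^1p(x)\sin2\pi nx\,dx.
$$
Our aim is a short proof of the following result of Korotyaev and Schmidt
\cite[Theorem 1.2]{KS}.

\begin{theorem}\label{main}
Assume \eqref{hyp}.

\noindent i) For each open gap $\ga_n$, $n\ge1$, the number of states of $H$ on
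$\ga_n^c$ is odd. If $n\ge1+2(1+t)K$, there is just one such state $\la_n$, and it
is simple. As $n\to\infty$ through the open gaps,
\begin{equation}\label{pos}
\sqrt{\la_n}=\mu_n-\frac{(\widehat q_0-\widehat q_{cn})\,\widehat p_{sn}}{2(\pi n)^2}
+O(n^{-3}).
\end{equation}
The non-real resonances satisfy
\begin{equation}\label{count}
\#\Bigl(H,r,\La_2\setminus\bigcup_{n\ge0}\ga_n^{(2)}\Bigr)=\frac{2t}{\pi}\,r+o(r),
\qquad r\to\infty.
\end{equation}
With $\Gamma=\bigcup_{n\ge1}\ga_n^c$, there is an integer $N_q\ge0$ such that
\begin{equation}\label{par}
\#(H,r,\Gamma)=\#(H_0,r,\Gamma)+2N_q\qquad
\text{for all large $r$ with } r^2\notin\bigcup_{n\ge1}\overline{\ga_n}.
\end{equation}

\noindent ii) The point of $\La_2$ lying over an eigenvalue of $H$ is never an
antibound state.

\noindent iii) If $\la'<\la''$ are consecutive eigenvalues of $H$ in a gap $\ga_n$,
$n\ge0$, then the copy of $(\la',\la'')$ on $\La_2$ contains an odd number of
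antibound states.
\end{theorem}

\noindent{\bf Remarks.}
1) In \cite{KS} it is assumed that $q\in L^2$, and the threshold in i) is
$n\ge1+12K\exp(2\|p+q\|_t+\|p\|_1+\pi t/2)$. This implies $n\ge1+2(1+t)K$.

\smallskip\noindent
2) The ``modulus'' of a state in \cite{KS} has to be read as $|\la|^{1/2}$, as it
is in the proof given there.

\smallskip\noindent
3) In \cite{KS}, formula \eqref{par} is stated with $\Gamma\cup\ga_0^c$ in place of
$\Gamma$. The next proposition shows that this version is false in general, for
example for any $p$ when $q=-1$ on $[0,t]$. This is the only assertion of
\cite[Theorem 1.2]{KS} that we have had to correct.

\begin{proposition}\label{low}
The operator $H_0$ has no states on $\ga_0^c$. If $q\ge0$ (respectively $q\le0$)
a.e.\ on some interval $(a,t)$, $a<t$, then the number of states of $H$ on
$\ga_0^c$ is finite and even (respectively odd). Hence \eqref{par} holds with
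$\Gamma\cup\ga_0^c$ in place of $\Gamma$ in the first case, and fails in the second.
\end{proposition}

For $p=0$, the law \eqref{count} goes back to Zworski \cite{Z}, see also
\cite{Fr,K1,S2}, and iii) is due to Korotyaev \cite{K1} and Simon \cite{S2}. In
that case $\ga_0^c$ may even carry infinitely many states \cite{BG}. An earlier
version of \cite{KS} is \cite{K2}, and the whole line is treated in \cite{K3}.
Jacobi matrices were studied by Iantchenko and Korotyaev \cite{IK} and by Kozhan
\cite{Kz}.

The proof in \cite{KS} studies the entire function $F=\vp(1,\cdot)\Psi_0^+\Psi_0^-$,
where $\Psi_0^\pm$ are the Jost functions. These are singular at the states of
$H_0$, which leads to a long case analysis. That proof also uses estimates of the
quasimomentum, identities for translates of $p$, Rouch\'e's theorem and a
Paley--Wiener type lemma from \cite{Fr}. From \cite{KS} we keep the function $F$,
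the appeal to Levinson's theorem, and the idea of deducing iii) from the sign of
the derivative of $F$. However, we define $F$ as a single Wronskian and dispense
with the Jost functions and the other tools just listed. One identity,
\eqref{der}, then gives the interlacing, the multiplicity at band edges and the
uniqueness in high gaps. A second one, \eqref{shift}, gives \eqref{pos}.

Three further ideas are borrowed. Locating the states through a Weyl function of
the form \eqref{M} parallels \cite{Kz}. The right-hand side of \eqref{der} is, up
to a factor, the analytically continued norm of a resonant state, a notion that
goes back to Zel'dovich \cite{Ze}. The proof of Lemma \ref{type} adapts
Bennewitz's proof \cite{B} of Simon's local Borg--Marchenko theorem \cite{S1}. We
give that argument in full, and no result of \cite{KS} is used.

Section 2 lists the classical facts we need and defines $F$. Section 3 relates $F$
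to the states and estimates it. Section 4 proves Theorem \ref{main} and
Proposition \ref{low}.

\section{Preliminaries}

A dot denotes $\partial/\partial\la$, and $\{f,g\}=fg'-f'g$. Put
$I_0=(-\infty,0]$ and $I_n=[E_n^-,E_n^+]$ for $n\ge1$. We use the following facts
of Floquet theory \cite{BES,E,W}.

\begin{itemize}
\item[(F1)] $\Delta$ is entire, and $\Delta^{-1}([-1,1])$ is the union of the
bands. We have $|\Delta|<1$ on $(E_{n-1}^+,E_n^-)$ and $(-1)^n\Delta>1$ on
$\ga_n$. The zeros of $\Delta^2-1$ are simple at the ends of open gaps and double
at closed gaps, and $\Delta(E_n^\pm)=(-1)^n$.
\item[(F2)] The zeros $\mu_n^2$ of $\vp(1,\cdot)$ are simple, $\mu_n^2\in I_n$,
and $\vp(1,\la)>0$ for $\la<\mu_1^2$.
\item[(F3)] If $\la\in I_n$, a real solution $y\not\equiv0$ of \eqref{per} with
$y(x+1)=c\,y(x)$ has exactly $n$ zeros in each interval $(x,x+1]$.
\end{itemize}

Let $V$ be locally integrable, and let $-y''+Vy=\la y$, $y(a)=0$, $y'(a)=1$. Then
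$y(x,\la)$ is entire in $\la=z^2$. Iteration of the Volterra equation
\cite[Ch.~1]{PT} gives
\begin{equation}\label{volt}
y=\frac{\sin z(x-a)}{z}+O\Bigl(\frac{e^{|\Im z|(x-a)}}{|z|^2}\Bigr),\qquad
y'=O\bigl(e^{|\Im z|(x-a)}\bigr)
\end{equation}
as $|z|\to\infty$, uniformly for bounded $x\ge a$. In particular, locally
uniformly in $x>a$,
\begin{equation}\label{neg}
y(x,-\kappa^2)=\frac{e^{\kappa(x-a)}}{2\kappa}\,(1+o(1)),\qquad\kappa\to+\infty.
\end{equation}

We also need a classical theorem on entire functions \cite[Ch.~III]{Koo}.

\medskip\noindent
{\bf Theorem (Levinson).} {\it Let $f$ be an even entire function of exponential
type, bounded on $\R$, with
$\limsup_{\kappa\to+\infty}\kappa^{-1}\log|f(i\kappa)|=\sigma>0$. Then $f$ has
$2\sigma r/\pi+o(r)$ zeros in $|z|\le r$. For each $\delta>0$, all but $o(r)$ of
them lie in the sectors $|\arg(\pm z)|<\delta$.}

\medskip
Let $\Theta$ and $\Phi$ solve the perturbed equation
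\begin{equation}\label{pert}
-y''+(p+q)y=\la y
\end{equation}
with $\Theta=\Phi'=1$ and $\Theta'=\Phi=0$ at $x=0$. Put $\Phi_+(x)=\Phi(x+1)$ and
\begin{equation}\label{F}
F(\la)=\{\Phi_+,\Phi\}(t)=\Phi(t+1,\la)\Phi'(t,\la)-\Phi'(t+1,\la)\Phi(t,\la).
\end{equation}
On $[t,\infty)$ equations \eqref{per} and \eqref{pert} coincide. The translation
$(Ty)(x)=y(x+1)$ acts on their solutions there, with determinant $1$, trace
$2\Delta$ and eigenvalues $\rho^{\pm1}$. Since $\{\Theta,\Phi\}=1$, we can write
\begin{equation}\label{T}
T\Theta=A\Theta+B\Phi,\qquad T\Phi=F\Theta+G\Phi\qquad\text{on }[t,\infty).
\end{equation}
The coefficients are Wronskians, so they are entire in $\la$ and real on $\R$.
Computing $\det(T-G)$ from the eigenvalues and from \eqref{T} gives
\begin{equation}\label{char}
(G-\rho)(G-\rho^{-1})=-BF.
\end{equation}
Thus $F(\la)=0$ means that $\Phi$ is an eigenvector of $T$, and then $G(\la)$ is
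its multiplier. By (F1), $(-1)^nG>0$ at the zeros of $F$ in $I_n$. If $q=0$, then
$\Phi=\vp$ and $F=\vp(1,\cdot)$.

\section{Spectral properties of $H$}

Lemmas \ref{sign}--\ref{high} use only that $q$ vanishes on $(t,\infty)$, so they
also apply to $H_0$.

\begin{lemma}\label{sign}
i) We have $(-1)^{n-1}F>0$ on $(E_{n-1}^+,E_n^-)$ for $n\ge1$. Hence $F$ has an
odd number of zeros in each $I_n$, $n\ge1$.

\noindent ii) At every real zero of $F$,
\begin{equation}\label{der}
G\dot F=\int_t^{t+1}\Phi^2\,dx+(1-G^2)\int_0^t\Phi^2\,dx.
\end{equation}
In particular, if $|G|\le1$, then $G\dot F>0$ and the zero is simple.
\end{lemma}

\begin{proof}
i) Inside a band $T$ has no real eigenvector. So the quadratic form
$y\mapsto\{Ty,y\}$ on the plane of real solutions vanishes only at $y=0$, and is
therefore definite. Its values at $\Phi$ and $\vp$ are $F(\la)$ and $\vp(1,\la)$.
Now apply (F2).

ii) Equation \eqref{pert} gives $\{\dot\Phi,\Phi\}'=\Phi^2$, so
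$\{\dot\Phi,\Phi\}(x)=\int_0^x\Phi^2$. Differentiate \eqref{F}, and then use
$\Phi_+=G\Phi$ on $[t,\infty)$:
$$
G\dot F=\{\dot\Phi_+,\Phi_+\}(t)-G^2\{\dot\Phi,\Phi\}(t)
=\int_0^{t+1}\Phi^2\,dx-G^2\int_0^t\Phi^2\,dx.\qedhere
$$
\end{proof}

\begin{lemma}\label{states}
Over each zero $\la_0$ of $F$ other than a closed gap $E_n^-=E_n^+$ lies exactly
one state. It is the point where $\rho=G(\la_0)$, and its multiplicity is that of
the zero. There are no other states.
\end{lemma}

\begin{proof}
By \eqref{char}, we may define a meromorphic function on $\La$ by
\begin{equation}\label{M}
M=\frac{G-\rho^{-1}}{F}=\frac{B}{\rho-G}.
\end{equation}
On $[t,\infty)$ we have $\Theta+M\Phi=F^{-1}(T-\rho^{-1})\Phi$. This solution is
annihilated by $T-\rho$, so it is square integrable on the sheet $\La_1$. The
resolvent kernel is therefore $\Phi(x)(\Theta(x')+M\Phi(x'))$ for $x\le x'$, and
\begin{equation}\label{res}
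f_h(\la)=M\int_0^\infty\Phi h\,dx\int_0^\infty\Phi\overline h\,dx
+\text{an entire function of }\la.
\end{equation}
At any given $\la$ both integrals are non-zero for a suitable $h$. So the states
are the poles of $M$, with the same multiplicities.

By \eqref{M}, a pole requires both $F(\la_0)=0$ and $\rho=G(\la_0)$. Consider such
a point. If $\rho\ne\pm1$, then $G-\rho^{-1}\ne0$ there, and the order of the pole
is the order of the zero of $F$. If $\rho=\pm1$, the zero of $F$ is simple by
Lemma \ref{sign}, and (F1) leaves two cases. At a closed gap, $G-\rho^{-1}$ is
analytic in $\la$ and vanishes at $\la_0$, so $M$ is regular. At the end of an
open gap, in the coordinate $\zeta=\sqrt{\la-\la_0}$, the function $G-\rho^{-1}$
has a simple zero and $F$ has a double zero, so $M$ has a simple pole.
\end{proof}

\begin{lemma}\label{high}
Let $n\ge2$ and $n\ge1+2(1+t)K$. Then $F$ has exactly one zero $z_n^2$ in $I_n$,
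$z_n>0$, and it is simple. At this zero, as $n\to\infty$,
\begin{equation}\label{asy}
\begin{gathered}
z_n=\pi n+O(n^{-1}),\qquad
\log|G|=\frac{\widehat p_{sn}}{2\pi n}+O(n^{-2}),\\
z_n\Phi(x)=\sin\pi nx+O(n^{-1})\quad\text{uniformly on }[0,t+1].
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $z^2\in I_n$, $z>0$, be any zero of $F$. Put $\omega=\max\{z,\pi(n-1)\}$ and
$\ve=K/\omega$, so that $\ve\le1/(2\pi(1+t))$. Introduce Pr\"ufer variables by
$\omega\Phi=R\sin\theta$, $\Phi'=R\cos\theta$, $R(0)=1$, $\theta(0)=0$. Then
\begin{equation}\label{pru}
\theta'=\omega-\frac V\omega\sin^2\theta,\qquad
(\log R^2)'=\frac V\omega\sin2\theta,\qquad V=p+q+\omega^2-z^2.
\end{equation}
Since $\Phi_+=G\Phi$ on $[t,\infty)$, fact (F3) gives
\begin{equation}\label{turn}
\theta(t+1)-\theta(t)=\pi n,\qquad R(t+1)=|G|\,R(t).
\end{equation}
As $\omega\ge z$, it follows that $\pi n\le\omega+\ve$. This excludes
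$\omega=\pi(n-1)$. Hence $\omega=z>\pi$, $V=p+q$, and
\begin{equation}\label{var}
\int_0^{t+1}|\theta'-z|\,dx\le\ve,\qquad\int_0^{t+1}|(\log R^2)'|\,dx\le\ve.
\end{equation}

Let $R_0$ be the minimum of $R$ on $[0,t+1]$. By \eqref{var}, $R^2\le e^\ve R_0^2$
on this interval, and so $G^2-1\le\ve e^\ve$. By \eqref{turn},
$\int_t^{t+1}\theta'\cos2\theta\,dx=0$. Hence
$|\int_t^{t+1}\cos2\theta\,dx|\le\ve/z<\frac12$, and
$\int_t^{t+1}\sin^2\theta\,dx>\frac14$. Now \eqref{der} yields
$$
z^2G\dot F\ge R_0^2\Bigl(\frac14-t\ve e^{2\ve}\Bigr)
\ge R_0^2\Bigl(\frac14-\frac{e^{1/\pi}}{2\pi}\Bigr)>0.
$$
Thus $(-1)^n\dot F>0$ at every zero in $I_n$. Consecutive simple zeros have
derivatives of opposite sign, so there is at most one zero. By Lemma \ref{sign}
there is at least one.

Finally, $\ve=O(n^{-1})$. By \eqref{turn} and \eqref{var} we have
$|z-\pi n|\le\ve$, and $\theta=\pi nx+O(n^{-1})$, $R=1+O(n^{-1})$ on $[0,t+1]$.
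Together with $\log|G|=\frac1{2z}\int_t^{t+1}p\sin2\theta\,dx$, this gives
\eqref{asy}.
\end{proof}

\begin{lemma}\label{type}
We have $F(z^2)=O(e^{(2t+1)|\Im z|})$ on $\C$, and
$$
\sigma:=\limsup_{\kappa\to+\infty}\kappa^{-1}\log|F(-\kappa^2)|=2t+1.
$$
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{F} and \eqref{volt}. Suppose that
$\sigma<2t+1$. Since $t=\sup\operatorname{supp}q$, we can choose $a$ with
$$
\max\{0,t-1\}<a<t,\qquad 2a+1>\sigma,\qquad\int_a^tq\,dx\ne0.
$$
Let $u$ solve \eqref{pert} and $v$ solve \eqref{per}, with $u(a)=v(a)=0$ and
$u'(a)=v'(a)=1$. Consider the entire function
$$
w(\la)=\{v,u\}(t)=\int_a^tq\,uv\,dx=O\bigl(e^{2t|\la|^{1/2}}\bigr).
$$
By \eqref{volt} and the Riemann--Lebesgue lemma,
\begin{equation}\label{RL}
\la w(\la)\to\frac12\int_a^tq\,dx\ne0\qquad\text{as }\la\to+\infty.
\end{equation}

Now let $\la=-\kappa^2$ with $\kappa$ large. Since $a+1>t$, the function $\Phi_+$
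solves \eqref{per} on $[a,\infty)$. Hence $\{\Phi,u\}(t)=\Phi(a)$ and
$\{\Phi_+,v\}(t)=\Phi(a+1)$. At $x=t$ write
$$
\frac{u'}u-\frac{v'}v=\Bigl(\frac{u'}u-\frac{\Phi'}\Phi\Bigr)
+\Bigl(\frac{\Phi'}\Phi-\frac{\Phi_+'}{\Phi_+}\Bigr)
+\Bigl(\frac{\Phi_+'}{\Phi_+}-\frac{v'}v\Bigr)
$$
and multiply by $u(t)v(t)$. This gives
$$
w=\frac{\Phi(a)}{\Phi(t)}\,v(t)+\frac{u(t)v(t)}{\Phi(t)\Phi(t+1)}\,F
-\frac{\Phi(a+1)}{\Phi(t+1)}\,u(t).
$$
By \eqref{neg}, the first and last terms are $O(\kappa^{-1})$. The middle term is
$O(e^{-(2a+1)\kappa}|F|)$, which tends to $0$ because $2a+1>\sigma$.

So $w$ has order at most $\frac12$ and tends to $0$ at both ends of the real axis.
By the Phragm\'en--Lindel\"of principle in the upper and lower half-planes, $w$ is
bounded. Hence $w\equiv0$, which contradicts \eqref{RL}.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
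i) By Lemma \ref{states}, the states on $\ga_n^c$, for an open gap, correspond to
the zeros of $F$ in $I_n$. For $n\ge1$ their number $\nu_n$ is odd by Lemma
\ref{sign}. Since $K>0$, the condition $n\ge1+2(1+t)K$ implies $n\ge2$, and then
$\nu_n=1$ by Lemma \ref{high}. By (F2) and Lemma \ref{states}, $H_0$ has exactly
one state on each of these sets $\ga_n^c$. Hence \eqref{par} holds with
$2N_q=\sum(\nu_n-1)$, the sum being taken over the open gaps with $n\ge1$.

To prove \eqref{pos}, put $\Phi=\Phi(\cdot,\la_n)$, $\vp=\vp(\cdot,\mu_n^2)$ and
$d=\la_n-\mu_n^2$. Let $G$ and $G_0$ be the multipliers of $\Phi$ and $\vp$. The
Wronskian $W=\{\Phi,\vp\}$ satisfies
$$
W(0)=0,\qquad W'=(d-q)\Phi\vp,\qquad W(t+1)=GG_0W(t).
$$
Substituting the first two relations into the third, we obtain
\begin{equation}\label{shift}
d\Bigl(\int_t^{t+1}\Phi\vp\,dx+(1-GG_0)\int_0^t\Phi\vp\,dx\Bigr)
=(1-GG_0)\int_0^tq\,\Phi\vp\,dx.
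\end{equation}
We have $GG_0>0$, so \eqref{asy}, applied to $H$ and to $H_0$, gives
$$
1-GG_0=-\frac{\widehat p_{sn}}{\pi n}+O(n^{-2}),\qquad
z_n\mu_n\Phi\vp=\sin^2\pi nx+O(n^{-1}).
$$
After multiplication by $2z_n\mu_n$, identity \eqref{shift} becomes
$$
d\,(1+O(n^{-1}))=-\frac{\widehat p_{sn}(\widehat q_0-\widehat q_{cn})}{\pi n}+O(n^{-2}).
$$
Dividing by $z_n+\mu_n=2\pi n+O(n^{-1})$ proves \eqref{pos}.

Next, by Lemma \ref{type}, Levinson's theorem applies to the even function
$F(z^2)$ with $\sigma=2t+1$. So $F$ has $(2t+1)r/\pi+o(r)$ zeros in $|\la|\le r^2$,
and only $o(r)$ of them lie in $(-\infty,0]$. By Lemmas \ref{sign} and \ref{high},
$r/\pi+O(1)$ of them are positive. The remaining $2tr/\pi+o(r)$ zeros are non-real.
The states over them lie on $\La_2$, because $H$ is self-adjoint. This proves
\eqref{count}.

ii) By Lemma \ref{states}, at most one state lies over any $\la\in\C$.

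iii) At both $\la'$ and $\la''$ we have $F=0$ and $0<(-1)^nG<1$, so
$(-1)^n\dot F>0$ by Lemma \ref{sign}. Hence $F$ has an odd number of zeros in
$(\la',\la'')$. None of the states over them is an eigenvalue, so all of them are
antibound states.
\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
The states on $\ga_0^c$ correspond to the zeros of $F$ in $(-\infty,0]$. For $H_0$
there are none, by (F2). For $H$ we may assume that $a>\max\{0,t-1\}$. Then
$\{\Phi_+,\Phi\}'=q\Phi\Phi_+$ on $(a,t)$, so
$$
F=\{\Phi_+,\Phi\}(a)+\int_a^tq\,\Phi\Phi_+\,dx.
$$
Let $\la=-\kappa^2$ with $\kappa$ large, and fix $b\in(a,t)$. By \eqref{volt}, the
first term is $O(e^{(2a+1)\kappa})$. By \eqref{neg} and $\int_b^t|q|>0$, the
integral has the sign of $q$ and modulus at least $c\kappa^{-2}e^{(2b+1)\kappa}$
for some $c>0$. Thus $F$ has the sign of $q$ near $-\infty$, while $F>0$ on
$(0,E_1^-)$ by Lemma \ref{sign}. The number of zeros in $(-\infty,0]$ is therefore
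finite and has the stated parity.
\end{proof}

\end{document}
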